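\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\nuv}{\nu_{\mathrm{vir}}}
\newcommand{\KK}[1]{K_1^{(#1)}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

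\title[Efficient generation of arbitrary modules]{Efficient generation of arbitrary modules \\ up to finite free extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a finitely generated module over a commutative ring $R$. We prove that $M$ can be generated by $n$ elements over some finite free extension of $R$ if and only if the $n$-th power of the hyperplane class is torsion in $K_0(\operatorname{Proj}\operatorname{Sym}M)$. There is no hypothesis on $R$, $M$ or $n$. Thus, up to finite free extension, Segre classes are the only obstructions to efficient generation. We deduce an exact formula for the number of generators of a module over an absolutely integrally closed ring. We also deduce that Murthy's conjecture on ideals in polynomial rings, and its analogue for modules, hold up to finite free extension.
\end{abstract}

\maketitle

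\section{Introduction}

Let $M$ be a finitely generated module over a commutative ring $R$, and let $\nu(M)$ be the size of a smallest generating set. The theorems of Forster \cite{Fo} and Swan \cite{Sw} bound $\nu(M)$ from above by local data, and characteristic classes bound it from below. One would like to close the gap.

\begin{problem}\label{problem}
Determine $\nu(M)$ from characteristic classes of $M$.
\end{problem}

Answers are known near the Forster--Swan bound. Suppose $R$ is smooth of dimension $d$ over an algebraically closed field and $M$ is projective of rank $r$, so that $\nu(M)\le r+d$. Murthy proved that the inequality is strict exactly when the top Segre class of $M$ vanishes \cite{Mu}. Asok, Opie, Shin and Syed used motivic obstruction theory to extend this to perfect fields, with an Euler class in place of the Segre class when $d$ is odd \cite{AOSS}. Building on \cite{ABH}, they also showed that the top two Segre classes decide whether $\nu(M)\le r+d-2$ over an algebraically closed field of characteristic zero. Each further step down involves another unstable homotopy sheaf of a Stiefel variety. If $M$ is not projective, there is no map to $\mathrm B\!\GL_r$ from which to start.

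We solve Problem~\ref{problem} for all rings and all modules, provided that finite free extensions of $R$ are allowed. Define the \emph{virtual number of generators} by
\[
\nuv(M)=\min_{R'}\ \nu(M\otimes_RR'),
\]
where $R'$ runs over the commutative $R$-algebras that are free of finite positive rank, and generators are counted over $R'$. Among these algebras are the \emph{monic towers}, obtained from $R$ by finitely many extensions $B\subset B[T]/(f)$ with $f$ monic and nonconstant.

The relevant characteristic class lives on the scheme $\PP(M)=\operatorname{Proj}\operatorname{Sym}M$. Put
\[
\lambda_M=1-[\cO(-1)]\in K_0(\PP(M)).
\]
Elements $s_1,\dots,s_n$ generate $M$ exactly when they have no common zero as sections of $\cO(1)$. In that case their Koszul complex is exact, so $\lambda_M^n=0$. Our main theorem is a converse.

\begin{thmx}\label{thm:A}
Let $R$ be a commutative ring, $M$ a finitely generated $R$-module, and $n\ge1$. The following are equivalent.
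\begin{enumerate}
\item The class $\lambda_M^n$ is torsion in $K_0(\PP(M))$.
\item $\nuv(M)\le n$.
\item $M\otimes_RR'$ is generated by $n$ elements for some monic tower $R'$ over $R$.
\end{enumerate}
Hence $\nuv(M)$ is the nilpotence index of $\lambda_M$ in $K_0(\PP(M))\otimes\Q$. If $R$ is absolutely integrally closed, then $\nu(M)$ itself equals this index.
\end{thmx}

For projective modules, Theorem~\ref{thm:A} gives a virtual form of the Segre class criteria above, valid at every distance from the Forster--Swan bound. It gives an equally explicit answer for ideals of smooth subvarieties.

\begin{thmx}\label{thm:B}
\leavevmode
\begin{itemize}
\item Let $M$ be projective of rank $r\geq 1$ over a nonzero ring $R$. Then
\[
\nuv(M)=r+\max\{j: s_j(M)\ne0\text{ in }H^{2j}(\Spec R,\Q(j))\}.
\]
If $R$ is smooth over a field, the group in this formula is $\CH^j(\Spec R)\otimes\Q$.
\item Let $\iota\colon Z\to X$ be a closed immersion of smooth affine varieties, of codimension $c\ge1$, with ideal $I$ and normal bundle $\mathcal N$. Let $n\ge c$. Then $\nuv(I)\le n$ if and only if $\iota_*s_{n-c}(\mathcal N)\in\CH^n(X)$ is torsion and $s_j(\mathcal N)\in\CH^j(Z)$ is torsion for all $j>n-c$. If $X$ is an affine space, then
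\[
\nuv(I)=c+\max\{j: c_j(T_Z)\text{ is not torsion}\}.
\]
\end{itemize}
\end{thmx}

Murthy's conjecture on complete intersections is the assertion that $\nu(I)=\nu(I/I^2)$ for proper ideals $I$ of a polynomial ring over a field. Its virtual form is a case of a general principle: over such a ring, $\nuv(M)$ is determined on the locus where $M$ is not free.

\begin{thmx}\label{thm:C}
Let $R$ be a Noetherian domain with $K_0(R)\otimes\Q=\Q$, for instance a polynomial ring over a field or over $\Z$. Let $J$ be a proper ideal, and let $M$ be a finitely generated module that is locally free outside $V(J)$. Then $\nuv(M)=\nuv(M/JM)$. In particular, $\nuv(I)=\nuv(I/I^2)$ for every proper ideal $I$.
\end{thmx}

\begin{remark}
These results do not compute $\nu(M)$ over a general ring. The inequality $\nuv(M)\le\nu(M)$ is strict for a nontrivial torsion line bundle, and for a stably free module that is not free. In particular, they do not subsume the integral criteria of \cite{Mu,AOSS}. They show that every obstruction to efficient generation other than $\lambda_M^n$ is removed by a finite free extension.
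\end{remark}

The proof of Theorem~\ref{thm:A} constructs generators one stratum at a time. A careless choice on a closed stratum need not extend, so we prove a stronger statement. A generating $n$-tuple determines a nullhomotopy of $c_1(\cO(1))^n$ in rational motivic cohomology, and we show that after a monic tower \emph{every} nullhomotopy arises in this way (Theorem~\ref{thm:main}). One global nullhomotopy then dictates compatible choices on all strata. Even for smooth $R$ the scheme $\PP(M)$ can be singular and nonreduced, so we use motivic cohomology in its non-$\A^1$-invariant form.

\subsection{Related literature}
Murthy's results \cite{Mu} also apply to nonprojective modules, where they decide whether the estimate of Eisenbud and Evans holds. Krishna extended Murthy's theory to reduced affine algebras over algebraically closed fields \cite{Kr}. For Chern classes as lower bounds on $\nu$, see also \cite{Go}. Mohan Kumar proved Murthy's conjecture when $\nu(I/I^2)\ge\dim R/I+2$ \cite{MK}. Lyubeznik bounded the number of generators of a module over a polynomial ring in terms of its nonfree locus \cite{Ly}. These two results are the closest precedents of Theorem~\ref{thm:C}.

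Several ideas in the proof are borrowed. That extracting roots removes obstructions goes back to Suslin's factorial theorem \cite{Su1} and its use by Boraty\'nski \cite{Bor}. That obstruction theory should collapse rationally is suggested by the theorem of Asok, Fasel and Hopkins on rational motivic spheres \cite{AFH}, which is our main input from unstable homotopy theory. Killing torsion cohomology by absolute integral closure is a method of Gabber \cite{Ga2}, and the patching is Quillen's \cite{Qu}.

\subsection{Paper outline}
Section~\ref{sec:matrices} shows that, over absolutely integrally closed rings, matrices of a fixed size are controlled by their classes in $K_1\otimes\Q$. Section~\ref{sec:invariant} attaches a nullhomotopy to a generating tuple and proves a rigidity statement for $\PP(M)$. Section~\ref{sec:generation} proves Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}.

\subsection{Preliminaries and conventions}
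Rings are commutative. We use the following definitions and known results.
\begin{enumerate}
\renewcommand{\labelenumi}{(P\arabic{enumi})}
\item A ring is \emph{absolutely integrally closed}, or \emph{a.i.c.}, if every nonconstant monic polynomial over it has a root. This property passes to quotients and localizations, and local a.i.c.\ rings are strictly henselian \cite[Tag 0DCK]{St}. Adjoining a root of every nonconstant monic polynomial, and repeating countably often, embeds any ring in an a.i.c.\ ring that is a filtered union of monic towers.

\item We call a ring \emph{$d$-bounded} if it is a filtered colimit of Noetherian rings of dimension at most $d$. This also passes to quotients and localizations. For such a ring $B$ and $\ell\ge\max(3,d+2)$, we have $K_1(B)=\GL_\ell(B)/E_\ell(B)$ by Bass--Vaserstein stability \cite{Va}. If $J$ lies in the Jacobson radical of any ring $B$, then the kernel of $K_1(B)\to K_1(B/J)$ is $1+J$ \cite[Ch.~III]{We}.

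\item We write $\Q(i)(X)$ for the rationalized motivic complexes of a quasi-compact, quasi-separated scheme $X$. They are due to Elmanto and Morrow over a field \cite{EM} and to Bouis in general \cite{Bo1,Bo2}. They are Zariski sheaves, carry products, and commute with filtered colimits of rings. On smooth schemes over a field they give the usual theory. There is a natural multiplicative decomposition
\[
K_m(X)\otimes\Q\cong\bigoplus_iH^{2i-m}(X,\Q(i)).
\]
There is a first Chern class $R\Gamma(-,\mathbb G_m)[-1]\to\Q(1)$, for which the projective bundle formula holds. We put $\KK i(X)=H^{2i-1}(X,\Q(i))$, and write $\KK i(X,Z)$ for the relative group of a morphism $Z\to X$. For an invertible matrix $g$, we let $\ch_i(g)\in\KK i$ be the weight $i$ component of its class. On $\PP(M)$ we write $h=c_1(\cO(1))$.

\item \emph{Nilpotent extensions.} Let $Y_0\subset Y$ be defined by a nilpotent ideal. The fiber of $\Q(n)(Y)\to\Q(n)(Y_0)$ is naturally the fiber of
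\[
R\Gamma(Y_\Q,L\Omega^{<n}_{-/\Q})[-1]\to R\Gamma((Y_0)_\Q,L\Omega^{<n}_{-/\Q})[-1].
\]
This is Goodwillie's theorem, weight by weight; see \cite{CHW,EM,Bo1}.

\item \emph{Pro-cdh descent.} Let $\widetilde Y\to Y$ be a proper morphism of Noetherian schemes that is an isomorphism where a function $a\in\cO(Y)$ is invertible. Write $Y/a^k$ for the zero scheme of $a^k$. Then $\{\KK i(Y,Y/a^k)\}_k\to\{\KK i(\widetilde Y,\widetilde Y/a^k)\}_k$ is an isomorphism of pro-groups \cite[Theorem A]{KST}.

\item \emph{Universal classes.} The class of a unit has pure weight one, and $\ch_1(g)=\ch_1(\det g)$. For $1\le j\le\ell$, the group $\KK j(\GL_{\ell,\Z})$ is one-dimensional, spanned by $\ch_j$. The same holds for $\KK j(\SL_{\ell,\Lambda})$ when $2\le j\le\ell$ and $\Lambda$ is a field, $\Z$, or a localization of $\Z[\sqrt{-1}]$; see \cite{Le,Wi}.

For $j\ge2$, fix a generator $\theta$ of $\KK j(\A^j_\Z\setminus0)\cong\Q$. A unimodular column $v\in B^j$ then has a class $\theta(v)\in\KK j(B)$. Put $\psi_m(v)=(v_1^m,v_2,\dots,v_j)^t$, so that $\theta(\psi_mv)=m\theta(v)$. The quadric $Q_{2j-1}=\{\sum v_iw_i=1\}$ is an affine bundle over $\A^j\setminus0$, and $SK_1(Q_{2j-1,\Lambda})\otimes\Q=\Q\theta$.
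\end{enumerate}

\section{Matrices over absolutely integrally closed rings}\label{sec:matrices}

We first show that torsion in $\Pic$ and $SK_1$ disappears over these rings. We then pass from stable classes to matrices of a given size.

\subsection{Vanishing of torsion}

\begin{lemma}\label{lem:unit}
Let $B$ be a.i.c., let $a,b\in B$ be comaximal, and let $\zeta\in B$ satisfy $\zeta^p=1$ for a prime $p$. For every idempotent $\epsilon\in B_{ab}$, the unit $1+\epsilon(\zeta-1)$ has the form $u_1/u_2$ with $u_1\in B_a^\times$ and $u_2\in B_b^\times$.
\end{lemma}

\begin{proof}
Choose $k$ such that $(ab)^k\epsilon$ comes from $B$. Choose $c_0\in a^{k+1}B$ and $c_1\in b^{k+1}B$ with $c_0+c_1=1$, and then $\alpha,\beta$ with $\alpha c_0^p+\beta c_1^p=1$. The polynomial $\beta(1+c_1T)^p+\alpha(c_0T-1)^p$ is monic, so it has a root $t\in B$. Put
\[
x=1+c_1t,\qquad y=c_0t-1,\qquad \Delta=(c_0x)^p-(c_1y)^p.
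\]
Then $c_0x-c_1y=1$, $\alpha\Delta=x^p$ and $\beta\Delta=-y^p$. Hence $\Delta$ is a unit, and so is its divisor $D=c_0x-\zeta c_1y$. We have $D\equiv\zeta\pmod{c_0}$ and $D\equiv1\pmod{c_1}$.

The unit $1+\epsilon(D-1)$ of $B_{ab}$ therefore lifts to an element $u_1\in1+bB_a$, which is necessarily a unit. Likewise $1+\epsilon(\zeta^{-1}D-1)$ lifts to a unit $u_2\in1+aB_b$. Their quotient is $1+\epsilon(\zeta-1)$.
\end{proof}

\begin{proposition}\label{prop:torsion}
If $B$ is a.i.c.\ and $d$-bounded, then $\Pic(B)$ and $SK_1(B)$ are torsion-free.
\end{proposition}

\begin{proof}
Fix a prime $p$ and a root $\zeta\in B$ of the $p$-th cyclotomic polynomial.

\emph{Suppose first that $p$ is invertible in $B$.} Then $\mu_p$ is the constant sheaf generated by $\zeta$. If $a,b$ are comaximal, Lemma~\ref{lem:unit} writes any element of $\mu_p(B_{ab})$ as $u_1/u_2$. The units $u_1^p$ and $u_2^p$ glue to a unit of $B$. Dividing $u_1$ and $u_2$ by a $p$-th root of that unit shows that
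\[
\mu_p(B_a)\times\mu_p(B_b)\to\mu_p(B_{ab})
\]
is surjective. The same applies to every localization of $B$.

We claim that $H^q_{\mathrm{Zar}}(U,\mu_p)=0$ for all $q\ge1$ and all principal open sets $U$. By the surjectivity above if $q=1$, and by induction if $q>1$, the Mayer--Vietoris sequence shows that a class of degree $q$ vanishes if it vanishes on a cover by two principal open sets. Thus, for $\xi\in H^q(U,\mu_p)$, the functions $f$ with $\xi|_{D(f)}=0$ form an ideal. It is the unit ideal because $\xi$ is locally zero. This proves the claim. The Kummer sequence is exact in the Zariski topology of $B$, so $\Pic(B)[p]=0$.

The local rings of $B$ are strictly henselian. By the theorems of Gabber and Suslin \cite{Ga1,Su3}, the Zariski sheaf associated with $K_q(-;\Z/p)$, for $q\ge0$, is the constant sheaf $\mu_p^{\otimes q/2}$ when $q$ is even and is zero when $q$ is odd. The descent spectral sequence \cite[\S10]{TT} applies to $B$ by passage to the colimit. It gives $K_3(B;\Z/p)=0$, and it shows that the composite
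\[
K_2(B;\Z/p)\twoheadrightarrow K_1(B)[p]\xrightarrow{\det}\mu_p(B)
\]
is injective. Therefore $SK_1(B)[p]=0$, and $K_2(B)$ is uniquely $p$-divisible.

\emph{In general}, put $B_1=B[1/p]$, $B_2=(1+pB)^{-1}B$ and $B_{12}=B_2[1/p]$. The ideal $J=\sqrt{pB_2}$ lies in the Jacobson radical of $B_2$, and $B_2/J$ is a perfect $\mathbb F_p$-algebra. So $p$ acts invertibly on $\Pic$, $K_1$ and $K_2$ of $B_2/J$ \cite{Hi}. It follows that $\Pic(B_2)$ and $SK_1(B_2)$ have no $p$-torsion.

The map $K_2(B_2)\to K_2(B_2/J)$ is surjective, and its kernel is generated by Dennis--Stein symbols $\langle x,y\rangle$ with $x\in J$ \cite[III.5.11]{We}. Writing $y=c^p$ gives $\langle x,y\rangle=\langle xc^{p-1},c\rangle^p$. Hence $K_2(B_2)$ is $p$-divisible. Consider the Mayer--Vietoris sequence
\[
K_2(B_1)\oplus K_2(B_2)\to K_2(B_{12})\to K_1(B)\to K_1(B_1)\oplus K_1(B_2).
\]
The first term is $p$-divisible and the second has no $p$-torsion, so the cokernel of the first map has no $p$-torsion. An element of $SK_1(B)[p]$ dies in the last term, and is therefore zero.

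Finally, a $p$-torsion line bundle on $B$ is trivial over $B_1$ and $B_2$. It is glued by a unit $w\in B_{12}^\times$ with $w^p\in B_1^\times B_2^\times$. Since $B_1^\times$ and $B_2^\times$ are divisible, we may assume $w^p=1$. Then $w$ is a locally constant power of $\zeta$, defined over $B_{pb}$ for some $b\in1+pB$. By Lemma~\ref{lem:unit} the bundle is trivial.
\end{proof}

\subsection{From stable classes to matrices}

Let $\SL_j^0(B)$ be the group of matrices $g(1)$, where $g(t)\in\SL_j(B[t])$ and $g(0)=1$. It is normal in $\GL_j(B)$ and contains $E_j(B)$. Put $E_j^*=E_j$ for $j\ge3$, and $E_2^*=\SL_2^0$.

By Suslin's theorem \cite{Su1}, for $j\ge2$ there is a morphism $S_j\colon Q_{2j-1}\to\SL_j$ over $\Z$ whose first column is $\psi_{(j-1)!}(v)$. Consequently every unimodular column over an a.i.c.\ ring is a column of an invertible matrix. By (P6), the class $\theta$ of the first column on $\SL_j$ is a multiple of $\ch_j$. Its pullback along $S_j$ is $(j-1)!\,\theta\neq 0$. Thus there are nonzero rational numbers $\kappa_j,\kappa_j'$ with
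\begin{equation}\label{eq:suslin}
\theta(ge_1)=\kappa_j\ch_j(g)\quad\text{for } g\in\SL_j,\qquad\qquad [S_j(v,w)]=\kappa'_j\,\theta(v)\quad\text{in }K_1\otimes\Q.
\end{equation}

For the rest of this section fix $n$ and $d$, and put $\ell=\max(n,d+2,3)$.

\begin{lemma}\label{lem:retraction}
There is an integer $N\ge1$ such that the following holds for $\Lambda=\Z[\sqrt{-1},1/N]$, and also for a suitable finite field $\Lambda$ of each prime characteristic. For $2\le j\le\ell$ there are a morphism $\rho_j\colon\SL_\ell\to\A^j\setminus0$ over $\Lambda$ and an integer $m\ge1$ such that:
\begin{enumerate}
\item $\rho_j(1)=e_1$;
\item $\theta(\rho_j)$ is a nonzero rational multiple of $\ch_j$;
\item the columns $\rho_j\circ S_j$ and $\psi_m(v)$ lie in one orbit of $E_j^*(\Lambda[Q_{2j-1}])$.
\end{enumerate}
\end{lemma}

\begin{proof}
By spreading out and (P6), it suffices to work over $k=\Q(\sqrt{-1})$ or $k=\overline{\mathbb F}_p$. Over a field that is not formally real, the canonical map $\A^j\setminus0\to K(\Z(j),2j-1)$ is a rational $\A^1$-equivalence \cite[\S5.2]{AFH}. The space $\A^j\setminus0$ is equivalent to a group if $j=2$, and to a simply connected suspension if $j\ge3$. Its rationalization is therefore the telescope of its self-maps of positive integer degree. Since $-1$ is a square in $k$, the map $\psi_m$ has degree $m$ in $GW(k)$ \cite{Mo}. Smooth schemes are compact motivic spaces, so for smooth affine $W$ we obtain a bijection
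\[
\operatorname*{colim}_{\psi}\,[W,\A^j\setminus0]_{\A^1}\cong\KK j(W).
\]
In other words, every class has a positive multiple of the form $\theta(v)$, and two maps with the same class become homotopic after composition with some $\psi_l$.

The set $[W,\A^j\setminus0]_{\A^1}$ is the set of unimodular columns modulo naive homotopy \cite[\S4.2]{AHW}. Naively homotopic columns lie in one $E_j^*$-orbit. For $j\ge3$ this follows from the theorems of Lindel and Vorst \cite{Li,Vo}. For $j=2$, complete a homotopy to a matrix in $\SL_2$.

By \eqref{eq:suslin}, the class $\ch_j/\kappa_j'$ on $\SL_\ell$ pulls back to $\theta$ along $S_j$. Choose $\rho_j$ with $\theta(\rho_j)=m\ch_j/\kappa_j'$ for some $m\ge1$. Then $\rho_jS_j$ and $\psi_m(v)$ have the same class. Replacing $\rho_j$ by a suitable $\psi_l\rho_j$, and $m$ by $lm$, gives (2) and (3). Multiplying by a constant elementary matrix gives (1).
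\end{proof}

We fix such an $N$. If $B$ is a.i.c., and either $N\in B^\times$ or $B$ has prime characteristic, then $B$ is an algebra over one of the rings $\Lambda$ in the lemma.

\begin{proposition}\label{prop:exist}
Let $B$ be a.i.c.\ and $d$-bounded, and let $\alpha_j\in\KK j(B)$ for $1\le j\le n$. Assume either that $B$ has prime characteristic, or that each $\alpha_j$ vanishes over $B/N^k$ for every $k$. Then there is $g\in\GL_n(B)$ with $\ch_j(g)=\alpha_j$ for $1\le j\le n$.
\end{proposition}

The second assumption is automatic when $N\in B^\times$.

\begin{proof}
It suffices to show that each $\alpha_j$ is the class in $K_1(B)\otimes\Q$ of an element of $\GL_j(B)$. For $j=1$ this holds because $B^\times$ is divisible. Let $j\ge2$. Every unimodular column $v$ over $B$ has the form $\psi_l(v')$, for every $l\geq 1$. So by \eqref{eq:suslin} the classes of elements of $\SL_j(B)$ include the whole line $\Q\,\theta(v)$. We only need $v$ such that $\theta(v)$ is a nonzero rational multiple of $\alpha_j$.

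By (P2), a positive multiple of $\alpha_j$ is the class of some $g\in\SL_\ell(B)$. In prime characteristic, take $v=\rho_j(g)$.

In the other case, regard $B$ as a $\Z[\sqrt{-1}]$-algebra. Extend $\rho_j$ to $\GL_\ell$ by the retraction $g\mapsto g\diag(\det g^{-1},1,\dots,1)$. For a generic $\ell\times\ell$ matrix $x$, put
\[
G=\Spec\Z[\sqrt{-1}]\bigl[x,\det(1+N^kx)^{-1}\bigr],
\]
so that $G[1/N]\cong\GL_{\ell,\Lambda}$. Since $\rho_j(1)=e_1$, we can fix $k$ so large that the column $\rho_j(1+N^kx)$ is regular on $G$ and congruent to $e_1$ modulo $N$. This column is then unimodular on $G$. The fibers of the regular scheme $G$ over the primes dividing $N$ are affine spaces over finite fields, and these have torsion $K_1$. By localization, $K_1(G)\otimes\Q\to K_1(G[1/N])\otimes\Q$ is injective. So the identity in Lemma~\ref{lem:retraction}(2) holds on $G$.

By assumption $g$ is torsion in $K_1(B/N^k)$. After replacing $g$ by a power, its image lies in $E_\ell(B/N^k)$. After multiplying by an element of $E_\ell(B)$, we have $g\equiv1\pmod{N^k}$. Then $g$ lifts to a $B$-point of $G$, and we let $v$ be the value of our column at that point.
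\end{proof}

\begin{proposition}\label{prop:unique}
Let $B$ be a.i.c.\ and $d$-bounded, and assume that $N\in B^\times$ or that $B$ has prime characteristic. Let $0\le r\le n$, and let $g\in\SL_n(B)$ satisfy $\ch_j(g)=0$ for $n-r<j\le n$. Then some element of $\SL_n^0(B)$ has the same first $r$ columns as $g$.
\end{proposition}

\begin{proof}
We first show that a unimodular column $v\in B^j$ with $2\le j\le n$ and $\theta(v)=0$ lies in $E_j^*(B)e_1$. Let $m$ be as in Lemma~\ref{lem:retraction}. Write $v=\psi_m(v')$, and choose $(v',w')\in Q_{2j-1}(B)$. Then $\theta(v')=0$, so $S_j(v',w')$ is torsion in $SK_1(B)$ by \eqref{eq:suslin}. By Proposition~\ref{prop:torsion} and (P2), it lies in $E_\ell(B)$. It is therefore the value, at a $B$-point, of a morphism $\varepsilon\colon\A^l_\Lambda\to\SL_\ell$ with $\varepsilon(0)=1$.

The column $\rho_j\circ\varepsilon$ over the polynomial ring $\Lambda[y_1,\dots,y_l]$ lies in the $E_j^*$-orbit of $e_1$. For $j\ge3$ this is Suslin's theorem \cite[Theorem 2.6]{Su2}, since $\dim\Lambda\le1$. For $j=2$, complete the column to a matrix in $\SL_2$ that equals $1$ at the origin, and scale the variables. Hence $\rho_jS_j(v',w')\in E_j^*(B)e_1$. By Lemma~\ref{lem:retraction}(3), also $v\in E_j^*(B)e_1$.

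The proposition is trivial if $r=0$ or $n=1$. Otherwise $\theta(ge_1)=0$ by \eqref{eq:suslin}, so for some $e\in E_n^*(B)$ we have
\[
eg=\begin{pmatrix}1&*\\0&g'\end{pmatrix},\qquad g'\in\SL_{n-1}(B).
\]
Multiplying on the left by a further elementary matrix, we may assume $*=0$. If $n=2$, we are done. If $n\ge3$, then $g'$ and $g$ have the same class in $K_1(B)$. We conclude by induction, applied to $g'$ and $r-1$ with the same $\ell$ and $N$.
\end{proof}

\section{Generating tuples and the motivic cohomology of $\PP(M)$}\label{sec:invariant}

\subsection{The nullhomotopy attached to a generating tuple}

By (P3), the assignment $L\mapsto c_1(L)^n$ is a map of presheaves of spaces from the Picard groupoid to $\Omega^\infty(\Q(n)[2n])$.

\begin{definition}
For a line bundle $L$ on $Y$, let $T_n(Y,L)$ be the set of homotopy classes of paths from $0$ to $c_1(L)^n$ in $\Omega^\infty(\Q(n)(Y)[2n])$. For a finitely generated module $M$, put $T_n(M)=T_n(\PP(M),\cO(1))$.
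\end{definition}

This set is nonempty exactly when $c_1(L)^n=0$ in $H^{2n}(Y,\Q(n))$, and it is then a torsor under $\KK n(Y)$. The functor $B\mapsto T_n(M\otimes B)$ commutes with filtered colimits.

On $\PP^{n-1}_\Z$ we have $h^n=0$. Fix an element of $T_n(\PP^{n-1}_\Z,\cO(1))$ once and for all. A column $s$ of $n$ sections generating $L$ gives a morphism $f\colon Y\to\PP^{n-1}_\Z$ and an isomorphism $f^*\cO(1)\cong L$. Pulling back the fixed element defines
\[
\tau(s)\in T_n(Y,L),
\]
naturally in $(Y,L,s)$. In particular, a generating tuple $s\in M^n$ has an invariant $\tau(s)\in T_n(M)$.

\begin{proposition}\label{prop:formula}
There are nonzero rational numbers $q_1,\dots,q_n$ such that, for every $(Y,L,s)$ as above and every $g\in\GL_n(\cO(Y))$,
\begin{equation}\label{eq:formula}
\tau(gs)-\tau(s)=\sum_{i=1}^nq_i\ch_i(g)\,c_1(L)^{n-i}.
\end{equation}
\end{proposition}

\begin{proof}
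The universal case is $Y=\GL_n\times\PP^{n-1}$ over $\Z$. There the projective bundle formula and (P6) give \eqref{eq:formula} for some $q_i\in\Q$. It remains to show that $q_i\ne0$.

Let $V$ be a rank $n$ bundle on a smooth variety $X=U_1\cup U_2$, trivial on the open sets $U_1$ and $U_2$. Bases of $V$ give tuples generating $\cO(1)$ on the two corresponding open subsets of $\PP(V)$. On the overlap they differ by some $g\in\GL_n(\cO(U_1\cap U_2))$. Up to sign, $h^n$ is the Mayer--Vietoris boundary of the difference of their nullhomotopies. Thus
\[
h^n=\pm\sum_iq_i\,\partial(\ch_i(g))\,h^{n-i}\quad\text{on }\PP(V).
\]
By the definition of Chern classes, $c_i(V)=\pm q_i\,\partial\ch_i(g)$ in $\CH^i(X)\otimes\Q$. So we need one such $V$ with $c_i(V)$ not torsion.

Take $X=\{\sum_{j=1}^ix_jy_j=z(1-z)\}$ over $\Q$. The group $\CH^i(X)\cong\Z$ is generated by $Z=\{x=0,\ z=0\}$; see \cite{ADF}. Glue the trivial rank $i$ bundles on $D(z)$ and $D(1-z)$ by the matrix $S_i\bigl(x,y/(z(1-z))\bigr)$, or by $x_1$ if $i=1$. The sections $e_1$ and $\psi_{(i-1)!}(x)$ glue to a section with zero cycle $(i-1)!\,[Z]$. Adding a trivial bundle of rank $n-i$ gives the required $V$.
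\end{proof}

\subsection{Rigidity}

We next bound the information lost in restricting a nullhomotopy from a neighborhood of a closed stratum to the stratum itself.

\begin{lemma}\label{lem:nil}
Let $B$ be a Noetherian ring with a nilpotent ideal $I$, and let $Y$ be a closed subscheme of $P=\PP^{n-1}_B$. Let $Y_0$ and $P_0$ be their reductions modulo $I$. Then $\KK n(P,P_0)\to\KK n(Y,Y_0)$ is surjective.
\end{lemma}

\begin{proof}
By (P4) we may assume that $B$ is a $\Q$-algebra. For a $\Q$-algebra $C$ with an ideal $J$, let $F^j(C,J)$ be the fiber of $\bigwedge^jL_{C/\Q}\to\bigwedge^jL_{(C/J)/\Q}$. Take the canonical simplicial resolution of $(C,J)$ by pairs of the form $(\Q[S\sqcup S'],(S'))$; in degree zero, $S=C$ and $S'=J$ as sets. It resolves both $C$ and $C/J$ by polynomial algebras. So $F^j(C,J)$ is the realization of the simplicial group
\[
\ker\bigl(\Omega^j_{\Q[S_\bullet\sqcup S'_\bullet]}\to\Omega^j_{\Q[S_\bullet]}\bigr).
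\]
Hence $F^j(C,J)$ lies in cohomological degrees $\le0$. A map of pairs that is surjective on rings and on ideals is surjective on this simplicial group in degree zero, and so on $H^0F^j$.

It follows that the fiber $G^j$ of $F^j(\cO_P,I\cO_P)\to F^j(\cO_Y,I\cO_Y)$ is a quasi-coherent complex on $P$ in degrees $\le0$. By (P4), the fiber of $\Q(n)(P,P_0)\to\Q(n)(Y,Y_0)$ has a finite filtration with graded pieces $R\Gamma(P,G^j)[-j-1]$, for $0\le j\le n-1$. As $P$ is covered by $n$ affine open sets, these pieces lie in degrees at most $(n-1)+j+1\le2n-1$. So $H^{2n}$ of the fiber vanishes, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $B$ be a Noetherian ring, and let $a$ lie in its Jacobson radical. Let $M$ be a $B$-module generated by $n$ elements, with $M_a$ free over $B_a$. Then every element of the kernel of
\[
\KK n(\PP(M))\to\KK n(\PP(M/aM))
\]
has the form $q\ch_1(u)h^{n-1}$, with $q\in\Q$ and $u\in B^\times$.
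\end{proposition}

\begin{proof}
Put $X=\Spec B$ and $Y=\PP(M)\subset\PP^{n-1}_B$. Let $r\le n$ be the rank of $M_a$, with $r=0$ if $B_a=0$. We claim that
\begin{equation}\label{eq:pro}
\Bigl\{\bigoplus_{n-r<i\le n}\KK i(X,X/a^k)\Bigr\}_k\longrightarrow\{\KK n(Y,Y/a^k)\}_k,\qquad(\alpha_i)\mapsto\sum\alpha_ih^{n-i},
\end{equation}
is an isomorphism of pro-groups. If $r=0$, then $Y=Y/a^k$ for large $k$, and the claim is clear. Otherwise let $\widetilde X$ be the Grassmannian of locally free rank $r$ quotients of $M$, and let $\widetilde Y\to\widetilde X$ be the projective bundle of the universal quotient. The maps $\widetilde X\to X$ and $\widetilde Y\to Y$ are proper, and are isomorphisms where $a$ is invertible. The second preserves $\cO(1)$. So the claim follows from (P5) and the projective bundle formula for $\widetilde Y\to\widetilde X$.

Choose $k$ such that the image of $\KK n(Y,Y/a^k)\to\KK n(Y,Y/a)$ lies in the image of the first level of \eqref{eq:pro}. Let $\beta$ be in the kernel under consideration. By Lemma~\ref{lem:nil} and the projective bundle formula, its restriction to $Y/a^k$ is $\sum_{i=1}^n\alpha_ih^{n-i}$, where each $\alpha_i\in\KK i(B/a^k)$ vanishes over $B/a$. By (P2), $\alpha_i=0$ for $i\ge2$, and $\alpha_1$ is a rational multiple of the class of a unit. This unit lifts to $B$. After subtracting an element of the required form, we may thus assume that $\beta$ vanishes on $Y/a^k$.

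By the choice of $k$, we then have $\beta=\sum\alpha_i'h^{n-i}$, where each $\alpha_i'\in\KK i(B)$ vanishes over $B/a$. A second use of (P2) finishes the proof.
\end{proof}

\section{Efficient generation}\label{sec:generation}

\subsection{Every nullhomotopy comes from generators}

\begin{theorem}\label{thm:main}
Let $R$ be a Noetherian ring of dimension at most $d$, and let $A$ be an a.i.c.\ ring that is a filtered colimit of monic towers over $R$. Let $M$ be a finitely generated $R$-module, and let $n\ge1$. Then every $\gamma\in T_n(M\otimes_RA)$ equals $\tau(s)$ for some generating $n$-tuple $s$ of $M\otimes_RA$.
\end{theorem}

\begin{proof}
Let $N$ be the integer attached to $n$ and $d$ by Lemma~\ref{lem:retraction}. The hypotheses pass to $(R/I,A/IA,M/IM)$. By Noetherian induction, we may assume that $R\ne0$ and that the theorem holds modulo every nonzero ideal $I$. We choose a nonzero $a\in R$, with $M_a$ free, as follows.
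\begin{itemize}
\item If $R$ is not reduced, take $a$ nilpotent.
\item If $R$ is reduced and $N\ne0$ in $R$, take $a\in NR$, using generic freeness over $R[1/N]$.
\item If $R$ is reduced and $N=0$ in $R$, then $R$ is a finite product of rings of prime characteristic. Treating the factors separately, we may assume that $R$ has prime characteristic. Take $a$ by generic freeness.
\end{itemize}
All localizations of $A$ are a.i.c.\ and $d$-bounded. We write $\gamma$ also for its restrictions.

\smallskip
\emph{Step 1: generators near $V(a)$.} By induction, $M\otimes A/aA$ has a generating $n$-tuple with invariant $\gamma$. Put $A'=(1+aA)^{-1}A$. By Nakayama's lemma, this tuple lifts to a generating tuple $s_2$ of $M\otimes A'$. The class $\gamma-\tau(s_2)$ vanishes modulo $a$.

The ring $A'$ is a filtered colimit of Noetherian rings $(1+aR')^{-1}R'$, with $R'$ a monic tower. The tuple $s_2$, the class $\gamma-\tau(s_2)$, and its vanishing modulo $a$ all descend to one of these rings. Proposition~\ref{prop:rigid} gives
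\[
\gamma-\tau(s_2)=q\ch_1(u)h^{n-1},\qquad q\in\Q,\quad u\in(A')^\times.
\]
Since $(A')^\times$ is divisible, $q\ch_1(u)=q_1\ch_1(u')$ for some unit $u'$. Multiply $s_2$ by $\diag(u',1,\dots,1)$. By \eqref{eq:formula}, we now have $\tau(s_2)=\gamma$ over $A'$.

If $a$ is nilpotent, then $A'=A$ and we are done. In the other two cases, choose $b\in1+aA$ such that $s_2$ is a generating tuple over $A_b$ and $\tau(s_2)=\gamma$ over $A_b$.

\smallskip
\emph{Step 2: generators over $D(a)$.} Fix a basis of $M_a$, of cardinality $r$. The existence of $\gamma$ shows that $h^n=0$ on $\PP^{r-1}_{A_a}$. As $A_a\ne0$, this forces $r\le n$. Let $s_0$ be the column consisting of the basis followed by $n-r$ zeros. By the projective bundle formula,
\[
\gamma-\tau(s_0)=\sum_{n-r<i\le n}\alpha_ih^{n-i},\qquad\alpha_i\in\KK i(A_a).
\]
Either $N$ is invertible in $A_a$, or $A_a$ has prime characteristic. So Proposition~\ref{prop:exist} and \eqref{eq:formula} give $f\in\GL_n(A_a)$ such that $s_1=fs_0$ satisfies $\tau(s_1)=\gamma$ over $A_a$.

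\smallskip
\emph{Step 3: patching.} Over $B=A_{ab}$, a generating tuple is a left invertible $n\times r$ matrix. Since unimodular columns over $B$ are completable, induction on $r$ shows that $s_2=fgs_0$ for some $g\in\GL_n(B)$. We have $\tau(s_2)=\tau(s_1)$ over $B$. On $\PP^{r-1}_B$ the classes $1,h,\dots,h^{r-1}$ form a basis, and $h^r=0$. So \eqref{eq:formula} gives
\[
\ch_i(g)=0\qquad(n-r<i\le n).
\]

We may arrange that $\det g=1$. If $r<n$, rescale the last column of $g$. If $r=n$, then $\ch_1(g)=0$, so $(\det g)^m=1$ for some $m\geq 1$. The line bundle on $\Spec A$ glued by $\det g$ is torsion, hence trivial by Proposition~\ref{prop:torsion}. Thus $\det g=u_1/u_2$ with $u_1\in A_a^\times$ and $u_2\in A_b^\times$. The units $u_1^m$ and $u_2^m$ glue to a unit of $A$. Dividing $u_1$ and $u_2$ by an $m$-th root of it, we may assume $u_1^m=u_2^m=1$. Now multiply $f$ on the left by $\diag(u_1,1,\dots,1)$, and $s_2$ by $\diag(u_2,1,\dots,1)$. This changes neither $\tau(s_1)$ nor $\tau(s_2)$, and makes $\det g=1$.

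By Proposition~\ref{prop:unique} and the normality of $\SL_n^0(B)$, we have $s_2=e(1)s_1$ for some $e(t)\in\SL_n(B[t])$ with $e(0)=1$. We split $e(1)$ as in \cite{Qu}. For large $k$, the matrices $e(a^kt)$ and $e(1-b^kt)^{-1}e(1)$ lift to $\SL_n(A_b[t])$ and $\SL_n(A_a[t])$ respectively, with value $1$ at $t=0$. Choose $x,y\in A$ with $a^{k+1}x+b^ky=1$, and evaluate these lifts at $t=ax$ and $t=y$. This gives
\[
e(1)=e_2e_1,\qquad e_1\in\SL_n(A_a),\quad e_2\in\SL_n(A_b),\quad e_2\equiv1\pmod a.
\]
The tuples $e_1s_1$ and $e_2^{-1}s_2$ agree over $B$, so they glue to a generating tuple $s$ of $M\otimes A$. By (P2), $e_2$ is trivial in $K_1(A')$, and so $\tau(s)=\gamma$ over $A'$. After replacing $b$ by another element of $1+aA$, we have $\tau(s)=\gamma$ over $A_b$.

\smallskip
\emph{Step 4: correcting the invariant.} Put $X=\Spec A$ and $Y=\PP(M\otimes A)$. The class $\gamma-\tau(s)$ vanishes on $Y_b$, so it comes from $\KK n(Y,Y_b)$. Zariski excision and the projective bundle formula give
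\[
\KK n(Y,Y_b)\cong\KK n(Y_a,Y_{ab})\cong\bigoplus_{n-r<i\le n}\KK i(X_a,X_{ab})\,h^{n-i}\cong\bigoplus_{n-r<i\le n}\KK i(X,X_b)\,h^{n-i}.
\]
Thus $\gamma-\tau(s)=\sum\beta_ih^{n-i}$, where each $\beta_i\in\KK i(A)$ vanishes over $A_b$. Either $A$ has prime characteristic, or $a\in NR$. In the latter case $b$ is invertible modulo every $N^k$, so each $\beta_i$ vanishes over $A/N^k$. In both cases Proposition~\ref{prop:exist} and \eqref{eq:formula} give $g'\in\GL_n(A)$ with $\tau(g's)=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (3) implies (2). Assume (2), with $R'$ free of rank $m\geq 1$. Then $\lambda_M^n$ vanishes on $\PP(M\otimes R')$ by the Koszul complex. Pushing forward to $\PP(M)$ gives $m\lambda_M^n=0$, which is (1).

Assume (1). Fix a finite generating set of $M$. Using finitely many relations at a time, write $(R,M)$ as a filtered colimit of pairs $(R_\alpha,M_\alpha)$, with $R_\alpha$ of finite type over $\Z$ and $M_\alpha$ generated by that set. Then $\PP(M)=\lim\PP(M_\alpha)$ with affine transition maps. By continuity of $K$-theory, (1) holds for some $M_\alpha$. Since $M$ is a quotient of $M_\alpha\otimes R$, and monic towers are stable under base change, we may assume that $R$ is of finite type over $\Z$.

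The bundle $\cO(1)$ is pulled back from some $\PP^l_\Z$. In $K_0(\PP^l_\Z)\otimes\Q=\Q[h]/(h^{l+1})$, the classes $1-[\cO(-1)]$ and $h$ both generate the maximal ideal, so they differ by a unit. Hence (1) gives $h^n=0$ on $\PP(M)$, and $T_n(M)$ is nonempty. Choose $A$ as in (P1). By Theorem~\ref{thm:main}, $M\otimes A$ is generated by $n$ elements. These elements are defined, and generate, over some monic tower. This proves (3).

If $R$ is a.i.c., every monic tower admits an $R$-algebra map to $R$. So (3) implies $\nu(M)\le n$.
\end{proof}

\subsection{Segre classes}

The Segre classes $s_j$ of a vector bundle are the components of the inverse of its total Chern class.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
As in the previous proof, $\lambda_M^n$ is torsion exactly when $h^n=0$ in rational motivic cohomology.

Let $M$ be projective of rank $r$. For a class $y$ on $\PP(M)$, let $\pi_*y$ be its coefficient of $h^{r-1}$ in the basis $1,\dots,h^{r-1}$. Then $y=0$ if and only if $\pi_*(yh^i)=0$ for all $i\ge0$. Moreover $\pi_*h^{r-1+j}=\pm s_j(M)$. So $h^n=0$ if and only if $s_j(M)=0$ for all $j>n-r$, and the first assertion follows from Theorem~\ref{thm:A}.

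For the second assertion, $\PP(I)$ is the blow-up of $X$ along $Z$, and $-h$ is the class of the exceptional divisor $E=\PP(I/I^2)$. A class in the rational Chow ring of the blow-up vanishes if and only if its restriction to $E$ and its pushforward to $X$ both vanish \cite[Proposition 6.7]{Fu}. By the previous paragraph, $h^n|_E=0$ if and only if $s_j(\mathcal N)$ is torsion for all $j>n-c$. The pushforward of $h^n$ is $\pm\iota_*s_{n-c}(\mathcal N)$. If $X$ is an affine space, then $\CH^n(X)=0$ and $s_j(\mathcal N)=c_j(T_Z)$.
\end{proof}

\subsection{Modules over polynomial rings}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:A}, the number $n=\nuv(M/JM)$ is the same whether computed over $R$ or over $R/J$. Clearly $n\le\nuv(M)$. If $n=0$, then $M$ vanishes near $V(J)$, so it has generic rank zero and $M=0$. Assume $n\ge1$.

Choose $R'$, free of rank $m\geq 1$ over $R$, and $n$ elements of $M'=M\otimes R'$ that generate $M'/JM'$. The locus $W\subset\Spec R'$ where they fail to generate is closed and disjoint from $V(JR')$. Their Koszul complex on $\PP(M')$ is acyclic outside the preimage of $W$. Over the open neighborhood $\Spec R'\setminus V(JR')$ of $W$, the module $M'$ is locally free, say of rank $r$. Excision and the projective bundle theorem for $K$-theory with supports \cite{TT} give
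\[
\lambda_{M'}^n=\sum_{j=0}^{r-1}\alpha_j\,[\cO(-j)],
\]
where each $\alpha_j\in K_0(R')$ is the class of a perfect complex supported on $W$.

Push this identity forward to $\PP(M)$. We obtain $m\lambda_M^n=\sum\beta_j[\cO(-j)]$, where $\beta_j\in K_0(R)$ is the class of a perfect complex that is acyclic at the points of $V(J)$. As $V(J)$ is nonempty, $\beta_j$ has rank zero, so it is torsion by hypothesis. Therefore $\lambda_M^n$ is torsion, and Theorem~\ref{thm:A} gives $\nuv(M)\le n$. For an ideal $I$, take $M=J=I$.
\end{proof}

\end{document}
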